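\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Weighted Garbling and Optimal Stopping:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Kim and Obara's characterization of the weighted garbling order by stopping problems with a hidden Markov state. We give a short, self-contained proof that consists of two inequalities and yields an explicit horizon. It applies when the rank of the dominant experiment equals the number of states. Without this condition the theorem is false as stated: we show that its dynamic criterion then characterizes the Blackwell order, and we give a three-state counterexample. Together, these results prove the stated equivalence for every pair of experiments for which it is true. No rank condition is needed if the state is i.i.d.\ or if the horizon may depend on the decision problem.
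\end{abstract}

\section{Introduction}

Suppose that a decision maker watches a changing state through a noisy experiment and must act once before a deadline. If the deadline is far away, she can let unhelpful signals pass. She should then care about which beliefs the experiment can produce, and hardly at all about how often it produces them. \citet{KO26} formalize this idea with \emph{weighted garbling}, a relaxation of the garbling of \citet{B53}. Their main theorem (Theorem~5) asserts that, under regularity conditions, $\Pi$ is a weighted garbling of $\Pi'$ if and only if, for each transition law, there is a single horizon beyond which $\Pi'$ is weakly better in all decision problems with an admissible prior.\footnote{Numbering refers to the version of March 7, 2026. Their static characterization (Theorem~4) is a short deduction from Blackwell's theorem. It is not affected by our results, and we do not revisit it.}

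In this paper, we reduce the proof to two inequalities about the payoff vector of a single action. Take as a benchmark the best expected payoff of that action over the beliefs that are recurrent under $\Pi'$. With $\Pi'$, waiting for one fixed string of signals misses the benchmark by an arbitrarily small fraction of the payoff range. With $\Pi$, every posterior misses it by at least a fixed fraction of that range.

The second inequality requires the rank of $\Pi'$ to equal the number of states. Kim and Obara do not assume this, but \emph{their theorem is false without it}, so no proof of the statement as printed is possible. We settle the remaining case completely: when the rank is smaller, their dynamic criterion holds if and only if $\Pi$ is a Blackwell garbling of $\Pi'$ (Theorem~\ref{thm:main}). Hence their equivalence fails exactly when the rank is smaller and $\Pi$ is a weighted garbling, but not a Blackwell garbling, of $\Pi'$. We prove it for all other pairs. Under their original hypotheses, we also prove their i.i.d.\ corollary (Corollary~\ref{cor:iid}) and the version of the theorem in which the horizon depends on the problem (Theorem~\ref{thm:eventual}).

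\vspace{3mm}
\noindent\textbf{Related Literature}
\vspace{2mm}

The closest work is the original argument of \citet{KO26}, the only one of which we are aware. We owe to it the plan of measuring both experiments against the recurrent belief set, the use of forgetting, and the use of an i.i.d.\ state for the converse. It has four further ingredients: a belief-based characterization derived from Blackwell's theorem; a Carath\'eodory and subsequence argument that traces extreme recurrent beliefs backward in time; a lemma on matrix products taken from \citet{PS12}; and a comparison of relative interiors, followed by a projection of payoffs onto an affine hull. Our proof needs neither the first nor the second. It replaces the third by a few lines of averaging and the fourth by the single estimate \eqref{eq:margin}. The averaging step is the classical Doeblin argument for hidden Markov models and is not new; see \citet{BP66} and, for more general forgetting results, \citet{LM00}.

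Weighted garbling was introduced for stochastic games by \citet{KO25}. For finite experiments it coincides with the conic span order of \citet{X25}, who traces that order to \citet{CFP}. \citet{W23} shows that inclusion of the convex hulls of posteriors reduces to the Blackwell order under affine independence. Whether a threshold is uniform over decision problems also matters when the state is fixed: it separates the order of \citet{MS02} from that of \citet{A14} and \citet{MPST}. \citet{LL26} study uniform and problem-dependent thresholds for sequential sampling of a fixed state.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} presents the main result and the counterexample. Section~\ref{sec:disc} discusses horizons that depend on the problem, and Section~\ref{sec:concl} concludes. The theorems are proved in the Appendix.

\section{Weighted Garbling and Stopping Problems}\label{sec:model}

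\subsection{Experiments and Weighted Garbling}

The model is that of \citet{KO26}. The state space $\Theta$ is finite. For $x,y\in\R^\Theta$, we write $x\cdot y$ for the inner product, $xy$ for the coordinatewise product, and $\osc x=\max_\theta x(\theta)-\min_\theta x(\theta)$. The vector of ones is $\one$.

A finite experiment $\Pi$ is a finite family of \emph{likelihood vectors} $(\ell_i)_{i\in S}$ summing to $\one$, where $\ell_i(\theta)$ is the probability of signal $i$ in state $\theta$. Signal $i$ turns a prior $\mu$ into the posterior $\mu\ell_i/(\mu\cdot\ell_i)$. Similarly, $\Pi'=(\ell'_j)_{j\in S'}$, and $\rank\Pi'$ is the dimension of the span of the $\ell'_j$.

\begin{defn}[\textbf{Weighted Garbling}]
$\Pi$ is a \emph{weighted garbling} of $\Pi'$ if there are numbers $\Phi_{ij}\ge0$ with
\begin{equation}\label{eq:wg}
\ell_i=\sum_{j\in S'}\Phi_{ij}\ell'_j\qquad\text{for all } i\in S.
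\end{equation}
It is a \emph{Blackwell garbling} if one can also arrange that $\sum_i\Phi_{ij}=1$ for all $j$.\footnote{Kim and Obara write $\Phi_{ij}=\gamma_j\phi(i|j)$ with a weight $\gamma\geq 0$ and a Markov kernel $\phi$. Every nonnegative $\Phi$ has this form, with $\gamma_j=\sum_i\Phi_{ij}$.}
\end{defn}

We maintain their two assumptions throughout. Both experiments have the \emph{bounded belief property}: all likelihoods are strictly positive. The pair is \emph{regular}: at any full-support prior, neither experiment has a posterior on the relative boundary of the convex hull of the other's posteriors.\footnote{Their definition contains a stray second negation. We state it as they illustrate and use it.}

\subsection{Stopping Problems and Recurrent Beliefs}

A decision problem $\mathcal A=(A,u,\mu_0)$ has a compact action set $A$, payoff vectors $u(a)\in\R^\Theta$ continuous in $a$, and a prior $\mu_0$.\footnote{A positive affine change of payoffs preserves all comparisons below, so we do not normalize payoffs to $[0,1]$.} The state starts at $\theta_0\sim\mu_0$ and follows an irreducible and aperiodic transition matrix $\rho$. In each period $t=0,\dots,T$, the decision maker (DM) sees a new signal about $\theta_t$. She then waits at no cost, or stops with an action $a$ and receives $u(a)(\theta_t)$. She must stop by period $T$. Her optimal expected payoff is $V_T(\Pi)$, with $\mathcal A$ and $\rho$ suppressed. In particular, $V_0(\Pi)$ is the static value.

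A posterior $q$ in one period becomes the prior $q\rho$ in the next. For $E\subseteq\Delta(\Theta)$, let $\eta(E)$ be the convex hull of all $\Pi'$-posteriors from the priors $q\rho$, $q\in E$. The \emph{recurrent belief set} of $\Pi'$ is
\[
K=\bigcap_{n\ge1}\eta^n(\Delta(\Theta)).
\]
As a decreasing intersection of nonempty compact convex sets, it is nonempty, compact and convex. Call a prior \emph{admissible} if all its $\Pi'$-posteriors lie in $K$, and let $\mathcal F(\rho,\Pi')$ be the class of problems with admissible $\mu_0$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Admissible priors lie in $K$, and $q\rho$ is admissible for every $q\in K$.
\item Let $\Pi$ be a weighted garbling of $\Pi'$. Then \eqref{eq:wg} holds with all $\Phi_{ij}\ge\kappa$ for some $\kappa>0$. Moreover, if $\mu_0$ is admissible, then under either experiment the DM's prior in every period is admissible and her posterior lies in $K$.
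\end{enumerate}
\end{lem}

\begin{proof}
A prior is an average of its posteriors, and $\eta(K)\subseteq K$ because $\eta$ is monotone. This gives Item~1.

By \eqref{eq:wg}, each $\Pi$-posterior is a convex combination of the $\Pi'$-posteriors from the same prior. With Item~1, this gives the last claim by induction on the period. At the uniform prior, posteriors are rescaled likelihood vectors. By regularity, each $\Pi$-posterior is in the relative interior of the hull of the $\Pi'$-posteriors. It is therefore a mixture of their equal-weight average, with positive weight, and a point of the hull. Rescaling gives \eqref{eq:wg} with strictly positive coefficients.
\end{proof}

\section{Weighted-Garbling Order and Uniform Dominance}\label{sec:main}

We first name the dynamic criterion of \citet{KO26}.

\begin{defn}[\textbf{Uniform Dominance}]
$\Pi'$ \emph{uniformly dominates} $\Pi$ if, for each irreducible and aperiodic $\rho$, there is $T'$ such that $V_T(\Pi')\ge V_T(\Pi)$ for all $T\ge T'$ and all $\mathcal A\in\mathcal F(\rho,\Pi')$.
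\end{defn}

Their Theorem~5 states that uniform dominance is equivalent to weighted garbling. The correct statement is the following.

\begin{thm}\label{thm:main}
Consider a regular pair $\Pi,\Pi'$ of finite experiments with the bounded belief property.
\begin{enumerate}
\item If $\rank\Pi'=|\Theta|$, then $\Pi'$ uniformly dominates $\Pi$ if and only if $\Pi$ is a weighted garbling of $\Pi'$.
\item If $\rank\Pi'<|\Theta|$, then $\Pi'$ uniformly dominates $\Pi$ if and only if $\Pi$ is a Blackwell garbling of $\Pi'$.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendices~\ref{app:1} and~\ref{app:2}.
\end{proof}

If the $\ell'_j$ are linearly independent, summing \eqref{eq:wg} over $i$ forces $\sum_i\Phi_{ij}=1$, so the two kinds of garbling agree \citep{W23,X25}. The original equivalence thus holds whenever $\rank\Pi'=\min\{|\Theta|,|S'|\}$, which is the generic case. It also holds for all pairs with two states, since rank one means that $\Pi'$ and its weighted garblings are uninformative. In addition, Kim and Obara's Corollary~2 is true at every rank.

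\begin{cor}\label{cor:iid}
Let $\Pi,\Pi'$ be as in Theorem~\ref{thm:main}, and let the state be i.i.d.\ with a full-support distribution $\mu$. Then $\Pi$ is a weighted garbling of $\Pi'$ if and only if there is $T'$ such that $V_T(\Pi')\ge V_T(\Pi)$ for all $T\ge T'$ and all problems with $\mu_0=\mu$.
\end{cor}

\begin{proof}
See Appendix~\ref{app:3}.
\end{proof}

The role of the rank is easy to see. A $\Pi$-posterior puts positive weight on every $\Pi'$-posterior from the same prior. It can therefore be the best belief in $K$ for an action only if all these posteriors are. When they span $\R^\Theta$, this forces the action's payoff to be constant. When they do not, they may all lie on a proper face of $K$. Payoffs can then punish leaving that face so heavily that the DM never waits, and the comparison becomes static.

\begin{example}\label{ex}
There are three states, the prior is uniform, and
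\begin{gather*}
\ell'_1=\tfrac18(3,2,1),\qquad \ell'_2=\tfrac18(1,2,3),\qquad \ell'_3=\tfrac18(4,4,4),\\
\ell_1=\tfrac16(4,3,2)=\tfrac53\ell'_1+\tfrac13\ell'_2,\qquad
\ell_2=\tfrac16(2,3,4)=\tfrac13\ell'_1+\tfrac53\ell'_2.
\end{gather*}
So $\Pi$ is a weighted garbling of $\Pi'$, and $\rank\Pi'=2$. At any full-support prior the five posteriors are distinct points of one segment, so the pair is regular. Let
\[
\rho=\frac1{30}\begin{pmatrix}9&12&9\\10&10&10\\13&4&13\end{pmatrix},\qquad z=(1,-2,1).
\]
There are two actions, with payoffs $(1,0,-1)-\Lambda z$ and $-\Lambda z$. For every $\Lambda$, we have $V_0(\Pi)=\frac19$ and $V_0(\Pi')=\frac1{12}$.

Under $\Pi'$, each period's prior has the form $(y,1-2y,y)$. Whatever the current signal, the posterior mean of $z$ has the sign of $3y-1$. The next prior has $y=\frac13$ after signal~1 and $y>\frac13$ after the other signals. In particular, $q^*=\frac16(3,2,1)$ reproduces itself after signal~1. Hence $q^*\in K$, and the uniform prior $q^*\rho$ is admissible.

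Fix $T$. If the DM waits after signal 2 or 3, signal~1 may never come again, and she must then stop with a positive mean of $z$. That mean is never negative, so for large $\Lambda$ she does not wait after these signals. Given this, she gains nothing by waiting after signal~1, which already yields the best available payoff, $\frac13$. Thus, for every $T$, some $\Lambda$ gives
\[
V_T(\Pi')=\tfrac1{12}<\tfrac19\le V_T(\Pi).
\]
\end{example}

The example locates the gap in the original argument. The proof of Lemma~6 in \citet{KO26} infers that a point in the relative interior of a convex set is in the relative interior of a larger convex set. This can fail when the larger set has higher dimension. Here the period-0 posteriors of $\Pi$ are inside the segment spanned by those of $\Pi'$, but the whole segment lies on the proper face $\{q\in K:q\cdot z=0\}$ of $K$.

\section{Discussion: Weighted-Garbling Order and Problem-Dependent Horizons}\label{sec:disc}

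The penalty $\Lambda$ in Example~\ref{ex} is chosen after the deadline. This is unavoidable. If the problem is fixed first, the characterization holds under the original hypotheses.

\begin{thm}\label{thm:eventual}
For a regular pair $\Pi,\Pi'$ of finite experiments with the bounded belief property, the following are equivalent.
\begin{enumerate}
\item $\Pi$ is a weighted garbling of $\Pi'$.
\item For each irreducible and aperiodic $\rho$ and each $\mathcal A\in\mathcal F(\rho,\Pi')$, we have $V_T(\Pi')\ge V_T(\Pi)$ for all sufficiently large $T$.
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix~\ref{app:4}.
\end{proof}

The reason is that $V_T(\Pi')$ approaches the best payoff available on $K$. Either $\Pi$ stays a fixed distance below that payoff, or $\Pi'$ attains it exactly in finite time.

\section{Conclusion}\label{sec:concl}

The dynamic characterization of weighted garbling comes down to comparing two losses, both proportional to the payoff range of an action. The loss from waiting for a string of signals vanishes as the deadline recedes. The loss from weighted garbling does not, provided the likelihood vectors of the better experiment span $\R^\Theta$. If they do not, a uniform horizon exists for every transition law only under Blackwell dominance, although weighted garbling still characterizes dominance problem by problem.

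\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}, Item 1}\label{app:1}

Fix $\rho$. A \emph{word} is a finite string of signals of $\Pi'$. For a word $w$ of length $n$, let $P_\theta(w,\theta')$ be the probability, given $\theta_0=\theta$, that the signals in periods $1,\dots,n$ spell $w$ and that $\theta_n=\theta'$. Let $P_\theta(w)=\sum_{\theta'}P_\theta(w,\theta')$, and let $p_{\theta,w}=P_\theta(w,\cdot)/P_\theta(w)$ be the resulting posterior.

Choose $m$ such that $\rho^m$ is strictly positive. Since likelihoods are positive, there is $c\in(0,1)$ with $P_\theta(w,\theta')\ge c$ for all $\theta,\theta'$ and all words of length $m$. Consequently, $P_\theta(w)\ge c^k$ for words of length $km$.

Updating a convex combination of beliefs gives a convex combination of their updates. By induction on $n$,
\begin{equation}\label{eq:hull}
K\subseteq\eta^n(\Delta(\Theta))\subseteq\co\{p_{\theta,w}:\theta\in\Theta,\ w\text{ of length }n\}.
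\end{equation}
Taking $n=m$ shows that every belief in $K$ has all coordinates at least $c$.

\begin{lem}\label{lem:wait}
Let $f\in\R^\Theta$ and $q\in K$, and let $k,L$ be positive integers.
\begin{enumerate}
\item Some word $w$ of length $km$ satisfies $p_{\theta,w}\cdot f\ge q\cdot f-(1-c)^k\osc f$ for all $\theta$.
\item Under $\Pi'$ and any prior, some stopping time $\tau\le Lkm$ satisfies
\[
\E f(\theta_\tau)\ge q\cdot f-\bigl[(1-c)^k+(1-c^k)^L\bigr]\osc f.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $f_w(\theta)=p_{\theta,w}\cdot f$, so that $f_w=f$ for the empty word. Let $v$ be a word of length $m$. By the Markov property, $f_{vw}(\theta)$ is the average of the numbers $f_w(\theta')$ with weights
\[
\frac{P_\theta(v,\theta')P_{\theta'}(w)}{\sum_{\theta''}P_\theta(v,\theta'')P_{\theta''}(w)}
\ \ge\ c\,\frac{P_{\theta'}(w)}{\sum_{\theta''}P_{\theta''}(w)}.
\]
The lower bounds sum to $c$ and do not depend on $\theta$, so $\osc f_{vw}\le(1-c)\osc f_w$. Hence $\osc f_w\le(1-c)^k\osc f$ for every word of length $km$. By \eqref{eq:hull}, one such word has $\max_\theta f_w(\theta)\ge q\cdot f$. This proves Item~1.

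For Item~2, divide periods $1,\dots,Lkm$ into $L$ blocks of length $km$. Stop at the end of the first block that spells this word $w$, or in period $Lkm$ if none does. Condition on all states and signals before a block, and let $\theta$ be the last of these states. The block spells $w$ with probability $P_\theta(w)\geq c^k$, and in that case the expected payoff is $f_w(\theta)$, which is bounded below by Item~1. All blocks fail with probability at most $(1-c^k)^L$, and the payoff is then at least $q\cdot f-\osc f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
\textbf{``If'' part:} Take $\kappa$ from Lemma~\ref{lem:basic}. Since the $\ell'_j$ span $\R^\Theta$, there is $\sigma>0$ with $\sum_j|x\cdot\ell'_j|\ge\sigma\|x\|_\infty$ for all $x$. Set $\epsilon=\kappa\sigma c/2$. Choose $k$ and then $L$ so that
\[
(1-c)^k+(1-c^k)^L\le\epsilon,\qquad\text{and let } T'=Lkm.
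\]
These choices do not involve the decision problem.

Take any problem in $\mathcal F(\rho,\Pi')$, any payoff vector $f=u(a)$, and any posterior $\nu$ that arises under $\Pi$ in any period. By Lemma~\ref{lem:basic}, $\nu=\mu\ell_i/(\mu\cdot\ell_i)$ for some signal $i$ and some admissible $\mu\in K$. Let $q$ maximize $q\cdot f$ on $K$, and put $h=(q\cdot f)\one-f$. Then $h$ has nonnegative mean at every belief in $K$, so admissibility gives $(\mu h)\cdot\ell'_j\ge0$ for all $j$. Using $\mu\cdot\ell_i\le1$ and $\mu\ge c\one$, we get
\begin{equation}\label{eq:margin}
q\cdot f-\nu\cdot f=\frac{(\mu h)\cdot\ell_i}{\mu\cdot\ell_i}
\ \ge\ \kappa\sum_j\bigl|(\mu h)\cdot\ell'_j\bigr|
\ \ge\ \kappa\sigma c\,\|h\|_\infty\ \ge\ \epsilon\osc f.
\end{equation}
For $T\ge T'$, Lemma~\ref{lem:wait} and \eqref{eq:margin} give
\[
V_T(\Pi')\ \ge\ q\cdot f-\epsilon\osc f\ \ge\ \nu\cdot u(a).
\]
The payoff of any policy under $\Pi$ is an average of such numbers $\nu\cdot u(a)$. Hence $V_T(\Pi')\ge V_T(\Pi)$.

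\textbf{``Only if'' part:} This part does not use the rank. If \eqref{eq:wg} has no nonnegative solution, some $\ell_i$ is outside the closed convex cone generated by the $\ell'_j$. By separation, there is $x$ with $x\cdot\ell'_j\le0<x\cdot\ell_i$ for all $j$. Let the state be i.i.d.\ with any full-support distribution $\mu$, and let $\mu_0=\mu$. Then $K$ is the hull of the $\Pi'$-posteriors from $\mu$, so $\mu$ is admissible. Offer two actions, paying $0$ and $x(\theta)/\mu(\theta)$. For every $T$, we have $V_T(\Pi')=0<x\cdot\ell_i\le V_T(\Pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Item 2}\label{app:2}

\begin{proof}
If $\Pi$ is a Blackwell garbling of $\Pi'$, the DM can simulate $\Pi$ in each period, so $V_T(\Pi')\ge V_T(\Pi)$ always.

Suppose it is not. Separating $(\ell_i)_{i\in S}$ from the compact convex set of Blackwell garblings of $\Pi'$ with signal set $S$ gives vectors $u(i)$, $i\in S$, such that
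\[
\sum_i u(i)\cdot\ell_i>\sum_j\max_i u(i)\cdot\ell'_j.
\]
With $A=S$ and the uniform prior $\mu$, this implies $V_0(\Pi)>V_0(\Pi')$. The inequality is preserved when a common vector is added to all the $u(i)$. We construct one $\rho$ and, for each $T$, a common vector that makes waiting useless under $\Pi'$.

\textbf{The transition.} By the rank assumption, there is $z\ne0$ with $z\cdot\ell'_j=0$ for all $j$. Summing over $j$ gives $z\cdot\one=0$. Let $q_j$ be the posterior from $\mu$ after signal $j$; it is proportional to $\ell'_j$. Choose a vertex $q^*$ of $\co\{q_j\}$, and let $J=\{j:q_j=q^*\}$. There is $b\in\R^\Theta$ with $b\cdot q^*=0$ and $b\cdot q_j>0$ for $j\notin J$. Adding a multiple of $z$ to $b$ preserves these properties. Since $z\cdot(zq^*)>0$, we may thus also assume that $b\cdot(zq^*)=0$. Define
\[
\rho(\cdot\,|\,\theta)=\mu+\delta\, b(\theta)z,
\]
which is a strictly positive transition matrix for small $\delta>0$. We have $q\rho=\mu+\delta(b\cdot q)z$ for every belief $q$. In particular, $q^*\rho=\mu$, so $q^*\in\eta(\{q^*\})$ and hence $q^*\in K$. By Item~1 of Lemma~\ref{lem:basic}, $\mu$ is admissible.

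Each period's prior is $\mu+rz$ for a scalar $r$ with $|r|\le\delta\|b\|_\infty$. After signal $j$, the posterior means of $z$ and $b$ are positive multiples of
\[
r\,z\cdot(z\ell'_j)\qquad\text{and}\qquad \frac{b\cdot\ell'_j}{|\Theta|}+r\,b\cdot(z\ell'_j),
\]
respectively. The first has the sign of $r$. The second, which determines the sign of the next $r$, is zero for $j\in J$. We fix $\delta$ so small that it is positive for $j\notin J$. Therefore, under $\Pi'$, the posterior mean of $z$ is zero in period 0 and whenever the \emph{previous} signal was in $J$, and it is strictly positive otherwise.

\textbf{The payoffs.} First subtract a large multiple of $b$ from every $u(i)$, so that $\bar u(q)=\max_i q\cdot u(i)$ satisfies $\bar u(q^*)\ge\bar u(q_j)$ for all $j$. Then fix $T$ and subtract $\Lambda z$, which leaves each $\bar u(q_j)$ unchanged.

Under $\Pi'$, there are finitely many pure policies. All have $\E z(\theta_\tau)\ge0$, where $\tau$ is the stopping time, and stopping at once gives equality. For large $\Lambda$, an optimal pure policy therefore has $\E z(\theta_\tau)=0$. This policy never waits after a signal outside $J$. Otherwise, with positive probability all later signals would also be outside $J$, and it would stop with a positive mean of $z$. So it reaches only posteriors among the $q_j$, and it waits only at $q^*$, where stopping already pays $\max_j\bar u(q_j)$. Stopping in period 0 is thus optimal, and
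\[
V_T(\Pi')=V_0(\Pi')<V_0(\Pi)\le V_T(\Pi).
\]
Since $\rho$ does not depend on $T$, uniform dominance fails.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:iid}}\label{app:3}

\begin{proof}
The ``only if'' part in Appendix~\ref{app:1} shows that dominance implies weighted garbling. Conversely, let $q_j$ be the $\Pi'$-posteriors from $\mu$, and let $p=\min_j\mu\cdot\ell'_j>0$. By Lemma~\ref{lem:basic}, each $\Pi$-posterior $\nu$ is a convex combination of the $q_j$ with all weights at least $\kappa p$. Given an action $a$, let $M$ be the maximum of the numbers $q_j\cdot u(a)$ and $M-D$ their minimum. Then $\nu\cdot u(a)\le M-\kappa pD$. Under $\Pi'$, waiting for the best signal for $a$ pays at least $M-(1-p)^{T+1}D$. So any $T'$ with $(1-p)^{T'+1}\le\kappa p$ works.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eventual}}\label{app:4}

\begin{proof}
The ``only if'' part in Appendix~\ref{app:1} uses one problem for all $T$, so it proves $2\Rightarrow1$. For the converse, fix $\rho$ and $\mathcal A\in\mathcal F(\rho,\Pi')$, and define
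\[
M=\max_{q\in K,\,a\in A}q\cdot u(a),\qquad h_a=M\one-u(a),\qquad g(q)=\min_{a\in A}q\cdot h_a.
\]
Let $d\geq0$ be the infimum of $g(\nu)$ over all posteriors $\nu$ that arise under $\Pi$ in any period. Then $V_T(\Pi)\le M-d$, while $\liminf_T V_T(\Pi')\ge M$ by Lemma~\ref{lem:wait}. We are done if $d>0$. We are also done if $g$ vanishes on $K$, because then $V_0(\Pi')=M$. So assume that $d=0$ and that $g(q)>0$ for some $q\in K$.

Consider a $\Pi$-history with posterior $\nu$. Let $\mu$ be the prior held just before its last $n$ signals, which is admissible. For a word $w$ of length $n$, let $H_a(w)$ be the probability of $w$ times the posterior mean of $h_a$ after $w$, when $\Pi'$ is run for $n$ periods from the prior $\mu$. By Lemma~\ref{lem:basic}, $H_a(w)\ge0$. Write $\nu\cdot h_a$ by Bayes' rule and expand each of the last $n$ likelihoods by \eqref{eq:wg}. Every $H_a(w)$ appears with a coefficient of at least $\kappa^n$, and the denominator is at most one. Thus
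\begin{equation}\label{eq:multi}
\nu\cdot h_a\ \ge\ \kappa^n\sum_wH_a(w)\ =\ \kappa^n\,(\mu\rho^{n-1})\cdot h_a.
\end{equation}

Choose $k\geq1$ with $(1-c)^k\osc h_a\le g(q)/2$ for all $a$, and let $n=km$. By Item~1 of Lemma~\ref{lem:wait}, each $a$ has a word $w$ of length $n$ with $p_{\theta,w}\cdot h_a\ge g(q)/2$ for all $\theta$. If $\nu$ arises in a period $t\ge n$, then $\mu=q'\rho$, where $q'$ is the posterior in period $t-n$. For this word,
\[
H_a(w)=\sum_\theta q'(\theta)P_\theta(w)\,(p_{\theta,w}\cdot h_a)\ \ge\ c^kg(q)/2.
\]
By \eqref{eq:multi}, $g(\nu)\ge\kappa^nc^kg(q)/2>0$ in all periods $t\ge n$.

Only finitely many posteriors arise earlier. Since $d=0$, one of them, say $\nu$ in period $t$, satisfies $\nu\cdot h_a=0$ for some $a$. Applying \eqref{eq:multi} to all its $t+1$ signals gives $(\mu_0\rho^t)\cdot h_a=0$. So taking $a$ in period $t$, regardless of the signals, pays $M$. Hence $V_T(\Pi')\ge M\ge V_T(\Pi)$ for all $T\ge t$.
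\end{proof}

\begin{thebibliography}{99}

\bibitem[Azrieli(2014)]{A14}
Azrieli, Y. (2014). Comment on ``The law of large demand for information.'' \emph{Econometrica} 82, 415--423.

\bibitem[Baum and Petrie(1966)]{BP66}
Baum, L. E. and T. Petrie (1966). Statistical inference for probabilistic functions of finite state Markov chains. \emph{Annals of Mathematical Statistics} 37, 1554--1563.

\bibitem[Blackwell(1953)]{B53}
Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.

\bibitem[Chatzikokolakis et~al.(2020)]{CFP}
Chatzikokolakis, K., N. Fernandes, and C. Palamidessi (2020). Refinement orders for quantitative information flow and differential privacy. \emph{Journal of Cybersecurity and Privacy} 1, 40--77.

\bibitem[Kim and Obara(2025)]{KO25}
Kim, D. and I. Obara (2025). Asymptotic value of monitoring structures in stochastic games. Manuscript of October 20, 2025, accepted at \emph{Theoretical Economics}.

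\bibitem[Kim and Obara(2026)]{KO26}
Kim, D. and I. Obara (2026). Weighted garbling. arXiv:2410.21694, version of March 7, 2026; first posted October 2024.

\bibitem[Le~Gland and Mevel(2000)]{LM00}
Le Gland, F. and L. Mevel (2000). Exponential forgetting and geometric ergodicity in hidden Markov models. \emph{Mathematics of Control, Signals, and Systems} 13, 63--93.

\bibitem[Li and Liu(2026)]{LL26}
Li, Z. and T. Liu (2026). Ranking experiments under sequential sampling. arXiv:2608.19897.

\bibitem[Moscarini and Smith(2002)]{MS02}
Moscarini, G. and L. Smith (2002). The law of large demand for information. \emph{Econometrica} 70, 2351--2366.

\bibitem[Mu et~al.(2021)]{MPST}
Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89, 475--506.

\bibitem[Phelan and Skrzypacz(2012)]{PS12}
Phelan, C. and A. Skrzypacz (2012). Beliefs and private monitoring. \emph{Review of Economic Studies} 79, 1637--1660.

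\bibitem[Wu(2023)]{W23}
Wu, W. (2023). A geometric Blackwell's order. \emph{Economics Letters} 226, 111082.

\bibitem[Xia(2025)]{X25}
Xia, Z. (2025). Comparisons of experiments in moral hazard problems. arXiv:2507.12476.

\end{thebibliography}

\end{document}
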